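\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A (Barrera and Peligrad)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HL}{\mathcal M}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\title{The quenched invariance principle for Fourier transforms\\ at almost every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera and Peligrad proved that the discrete Fourier transform of a stationary ergodic square integrable sequence, centered at its conditional mean given the past, satisfies the quenched central limit theorem at almost every frequency. We show that, with no further hypothesis, it also satisfies the quenched invariance principle and the compact law of the iterated logarithm at almost every fixed frequency. Without centering, even the annealed invariance principle can fail at almost every frequency for a bounded causal function of i.i.d.\ variables. It holds for regular sequences under a projective condition with weight $(\log\log k)^2$, and this weight is optimal. The proofs combine martingale approximation with oscillation estimates for the Carleson operator.
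\end{abstract}

\section{Introduction}

Let $(X_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence of centered real random variables with finite variance. Its finite Fourier transform and its periodogram are
\[
S_n(t)=\sum_{k=1}^n\e^{\ii kt}X_k,\qquad I_n(t)=\frac{|S_n(t)|^2}{2\pi n},\qquad t\in\T=[0,2\pi).
\]
Improving on Wu \cite{Wu}, Peligrad and Wu \cite{PW} showed that $S_n(t)/\sqrt n$ is asymptotically normal for almost all $t$ whenever the sequence is regular. Barrera and Peligrad \cite{BP} then proved a quenched central limit theorem (CLT), that is, a CLT conditional on almost every past. Their theorem needs no assumption on the dependence, provided $S_n(t)$ is centered at its conditional mean. Barrera \cite{B15} showed that this centering cannot be omitted.

Less is known about the paths $k\mapsto S_k(t)$. The invariance principle in \cite{PW} is for a frequency drawn at random. Barrera \cite{B18} obtained its quenched version, again averaged over the frequency. For almost every \emph{fixed} frequency he obtained the quenched invariance principle under an additional condition, either of Hannan type or of Maxwell--Woodroofe type. The law of the iterated logarithm (LIL) of Cuny, Merlev\`ede and Peligrad \cite{CMP} likewise requires a rate of decay for the conditional expectations of $X_k$.

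In this paper we prove that, for the centered transform, no such condition is needed. The hypotheses of the CLT in \cite{BP} already give the quenched invariance principle and the compact LIL at almost every fixed frequency. We also find the optimal projective condition for the annealed invariance principle without centering. In particular, the CLT of Peligrad and Wu has no functional version at fixed frequencies under regularity alone.

The Carleson--Hunt inequality controls the maximal error of the martingale approximation only on average over $t$, and the resulting bounds are not summable over dyadic $n$. We estimate instead the \emph{oscillation} of this error over arcs of frequencies. Time can then be cut into blocks of a length that depends on the arc, and a suitable choice makes a high power of the oscillation summable. Estimating the sharp function of the Carleson operator is an idea of Rubio de Francia, Ruiz and Torrea \cite{RRT}. The approximating martingales are those of \cite{PW,BP,B18}.

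Section 2 states the results and Section 3 gives applications. The proofs are in Section 4, and the analytic and probabilistic lemmas they use are in Section 5.

\section{Definitions, background and results}

Let $T$ be an ergodic, invertible, bi-measurable, measure preserving transformation of a standard Borel probability space $(\Omega,\mathcal K,\PP)$. Let $\F_0\subseteq T^{-1}\F_0$ be a countably generated $\sigma$-algebra. Put $\F_k=T^{-k}\F_0$, $\E_k=\E(\cdot|\F_k)$ and $P_k=\E_k-\E_{k-1}$. Throughout,
\begin{equation}\label{defX}
X_k=X_0\circ T^k,\qquad X_0\in\mathbb L^2(\PP)\text{ real, centered and $\F_0$-measurable.}
\end{equation}
We write $\PP^\omega$ for a regular conditional probability given $\F_0$. The sequence is called \emph{regular} if $\E(X_0|\bigcap_k\F_k)=0$. Let $\lambda$ be normalized Lebesgue measure on $\T$, let $\tilde\PP=\lambda\otimes\PP$, and let $\tilde\E$ be the corresponding expectation.

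Define
\[
Z_n(t)=S_n(t)-\E_0S_n(t),\qquad D^m(t)=\sum_{j=0}^m\e^{\ii jt}P_0X_j,\qquad D^*=\sup_m|D^m|.
\]
Since $\sum_j\|P_0X_j\|_2^2\le\|X_0\|_2^2$, the Carleson--Hunt theorem \cite{Ca,Hu} shows that $D^*\in\mathbb L^2(\tilde\PP)$ and that $D^m$ converges $\tilde\PP$-a.s.\ to a limit $D$. For almost all $t$,
\[
M_n(t)=\sum_{k=1}^n\e^{\ii kt}D(t)\circ T^k
\]
is a square integrable martingale. Set $\sigma_t^2=\E|D(t)|^2$. A regular sequence has a spectral density $f$, and then $\sigma_t^2=2\pi f(t)$ almost everywhere \cite{PW}. Finally, let $\mathbf B=(B_1+\ii B_2)/\sqrt2$, where $B_1,B_2$ are independent standard Brownian motions.

\begin{theoremA}
Assume \eqref{defX}. For almost all $t$, we have $Z_n(t)/\sqrt n\Rightarrow\sigma_t\mathbf B(1)$ under $\PP^\omega$, for almost all $\omega$.
\end{theoremA}

Our first result is a martingale approximation that is uniform in time.

\begin{theorem}\label{approx}
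Assume \eqref{defX} and let $1\le q<2$. For almost all $t$,
\begin{align}
\E_0\max_{k\le n}|Z_k(t)-M_k(t)|^q&=o(n^{q/2})\qquad\PP\text{-a.s.},\label{ap1}\\
\max_{k\le n}|Z_k(t)-M_k(t)|&=o\big(\sqrt{n\log\log n}\big)\qquad\PP\text{-a.s.}\label{ap2}
\end{align}
\end{theorem}

It yields the following strengthening of Theorem A. Convergence of processes is in the Skorokhod space $D([0,1],\mathbb C)$.

\begin{theorem}\label{main}
Assume \eqref{defX}. For almost all $t$ the following hold.
\begin{enumerate}
\item[(a)] For almost all $\omega$,
\[
\big(n^{-1/2}Z_{[nu]}(t)\big)_{0\le u\le1}\Rightarrow\sigma_t\mathbf B\qquad\text{under }\PP^\omega.
\]
\item[(b)] Almost surely, the sequence $Z_n(t)/\sqrt{n\log\log n}$ is bounded and its set of limit points is the disc $\{z\in\mathbb C:|z|\le\sigma_t\}$.
\end{enumerate}
\end{theorem}

We turn to the uncentered transform. For it, the quenched CLT and the quenched invariance principle turn out to be equivalent.

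\begin{corollary}\label{equiv}
Under \eqref{defX} the following are equivalent.
\begin{enumerate}
\item[(a)] The conclusion of Theorem A holds with $S_n$ in place of $Z_n$.
\item[(b)] For almost all $t$, $\E_0S_n(t)=o(\sqrt n)$ almost surely.
\item[(c)] For almost all $t$, Theorem \ref{main}(a) holds with $S_n$ in place of $Z_n$.
\end{enumerate}
\end{corollary}

By \cite[Corollary 4]{BP}, these statements are true when
\begin{equation}\label{bpcond}
\sum_{k\ge1}k^{-1}|\E_0(X_{k+1}-X_k)|^2<\infty\qquad\PP\text{-a.s.}
\end{equation}
A weaker condition suffices for the LIL.

\begin{corollary}\label{lil}
Assume \eqref{defX} and
\begin{equation}\label{lilcond}
\sum_{k\ge3}\frac{|\E_0(X_{k+1}-X_k)|^2}{k\log\log k}<\infty\qquad\PP\text{-a.s.}
\end{equation}
Then, for almost all $t$, Theorem \ref{main}(b) holds with $S_n$ in place of $Z_n$. In particular, $\limsup_nI_n(t)/\log\log n=\sigma_t^2/2\pi$ almost surely.
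\end{corollary}

The last theorem concerns convergence under $\PP$.

\begin{theorem}\label{annealed}
(a) Assume that the sequence \eqref{defX} is regular and that
\begin{equation}\label{loglog}
\sum_{k\ge3}(\log\log k)^2\|P_0X_k\|_2^2<\infty.
\end{equation}
Then $(n^{-1/2}S_{[nu]}(t))_{0\le u\le1}\Rightarrow\sigma_t\mathbf B$ under $\PP$, for almost all $t$.

(b) Let $0\le w_k=o((\log\log k)^2)$. There is a bounded centered sequence $X_k=\varphi(\zeta_k,\zeta_{k-1},\dots)$, with $(\zeta_k)$ i.i.d.\ and $\F_0=\sigma(\zeta_k:k\le0)$, such that $\sum_kw_k\|P_0X_k\|_2^2<\infty$ and the following holds. For almost every $t$ there are integers $n_j\to\infty$ for which
\[
n_j^{-1/2}\max_{k\le n_j}|S_k(t)|\to\infty\qquad\text{in probability}.
\]
\end{theorem}

\subsection*{Discussion}

Theorems 1 and 2 of \cite{CMP} give the conclusion of Corollary \ref{lil} under either of two hypotheses. The first is $\sum_kk^{-1}\log k\,\|\E_0X_k\|_2^2<\infty$. The second is $\sum_k\|\E_0X_k\|_2^2/(k\log\log k)<\infty$, together with a moment condition stronger than $\E X_0^2<\infty$. Corollary \ref{lil} contains both results and removes the moment condition.

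By summation by parts, the hypotheses of Theorem \ref{annealed}(a) are equivalent to
\begin{equation}\label{loglog2}
\sum_{k\ge3}\frac{\log\log k}{k\log k}\,\|\E_0X_k\|_2^2<\infty.
\end{equation}
The sequence in Theorem \ref{annealed}(b) is regular, so it satisfies the CLT of \cite{PW}, and its centered transform satisfies Theorem \ref{main}. The example differs from those of \cite{B15,B18}, which concern the failure of quenched convergence. A variant of it violates the LIL (Remark \ref{nolil}).

We do not know whether \eqref{ap1} remains true for $q=2$. None of the limit theorems above needs this endpoint.

\section{Applications}

\subsection{Functions of Markov chains}

Let $X_k=h(\xi_k)$, where $(\xi_k)$ is a stationary ergodic Markov chain on a standard Borel space with marginal law $\nu$, and $h\in\mathbb L^2(\nu)$ is centered. Let $\PP^x$ be the law of the chain started at $x$. By Theorem \ref{main}, for almost all $t$ and $\nu$-almost all $x$,
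\[
n^{-1/2}\big(S_{[n\cdot]}(t)-\E^xS_{[n\cdot]}(t)\big)\Rightarrow\sigma_t\mathbf B\qquad\text{under }\PP^x,
\]
and $S_n(t)-\E^xS_n(t)$ obeys the compact LIL under $\PP^x$. Neither irreducibility nor a rate of mixing is required.

\subsection{Linear processes}

Let $X_k=\sum_{j\ge0}a_j\xi_{k-j}$, where $(\xi_k)$ is a stationary ergodic sequence of square integrable martingale differences and $\sum a_j^2<\infty$. Then $P_0X_j=a_j\xi_0$, and Theorem \ref{main} holds with $\sigma_t=\|\xi_0\|_2|\sum_ja_j\e^{\ii jt}|$. Moreover,
\[
\|\E_0(X_{k+1}-X_k)\|_2^2=\|\xi_0\|_2^2\sum_{j\ge k}(a_{j+1}-a_j)^2.
\]
So, for almost all $t$, the uncentered transform satisfies the quenched invariance principle if $\sum(a_{j+1}-a_j)^2\log j<\infty$. It satisfies the annealed one if $\sum a_j^2(\log\log j)^2<\infty$.

\subsection{Mixing sequences}

Suppose that $X_0$ is bounded, and let $\alpha(k)$ be the strong mixing coefficient between $\F_0$ and $\sigma(X_k)$. The usual covariance inequality gives $\|\E_0X_k\|_2^2\le4\|X_0\|_\infty^2\alpha(k)$. Hence, for almost all $t$, the quenched invariance principle for $S_n(t)$ holds if $\sum\alpha(k)/k<\infty$. By \eqref{loglog2}, the annealed one holds already if $\alpha(k)=O((\log\log k)^{-2-\varepsilon})$ for some $\varepsilon>0$.

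\section{Proofs}

For $g\in\mathbb L^1(\lambda)$ and an arc $I$, let $g_I$ be the mean of $g$ over $I$. Define
\[
\HL g(t)=\sup_{I\ni t}|g|_I,\qquad g^\#(t)=|g_\T|+\sup_{I\ni t,\ I\text{ dyadic}}\big(|g-g_I|\big)_I,
\]
where $\T$ itself counts as a dyadic arc. Let
\[
\Pi_kg(t)=\sum_{j\le k}\hat g(j)\e^{\ii jt},\qquad\Pi^*g=\sup_{k\ge0}|\Pi_kg|.
\]
For a probability measure $\mu$ we write $\mu(\psi)=\int\psi\,d\mu$. The letters $c,C$ denote positive constants which depend at most on the exponents in use.

We shall use Hopf's ergodic theorem for the operator $\psi\mapsto\E_0(\psi\circ T)$. It gives
\begin{equation}\label{hopf}
\frac1n\sum_{k=1}^n\E_0(\psi\circ T^k)\to\E\psi\quad\PP\text{-a.s.},\qquad\psi\in\mathbb L^1(\F_0).
\end{equation}

\subsection*{Proof of Theorem \ref{approx}}

We may assume $1<q<2$. Introduce the truncated martingales
\begin{equation}\label{trunc}
M_k^m(t)=\sum_{l=1}^k\e^{\ii lt}D^m(t)\circ T^l=\sum_{l=1}^k\sum_{j=l}^{l+m}\e^{\ii jt}P_lX_j.
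\end{equation}
The main step is the following lemma.

\begin{lemma}\label{key}
For $n=2^N$ put $h_N=\max_{k\le n}|M_k^n-Z_k|$. Then, $\tilde\PP$-almost surely,
\[
\E_0h_N^q=o(2^{Nq/2})\qquad\text{and}\qquad h_N=o\big(\sqrt{2^N\log N}\big).
\]
\end{lemma}

\begin{proof}
Throughout, $N\ge1$, $n=2^N$, $0\le a\le N$, $Q=2^a$ and $m=n/Q$.

\smallskip
\emph{Step 1. Decomposition into blocks.} For $1\le b\le Q$ put
\[
V_b=\max_{(b-1)m\le k\le bm}|M_k^m-M_{(b-1)m}^m|,
\]
and let
\[
\Delta=\max_{k\le n}|M_k^n-M_k^m|,\qquad G_{N,a}=Q^{1/4}\big(\Delta+2\max_bV_b\big).
\]
For $1\le j\le n$, the coefficient of $\e^{\ii jt}$ in $M_n^n$ is $\sum_{l=1}^jP_lX_j=X_j-\E_0X_j$. Therefore $Z_k=\Pi_kM_n^n$ for $k\le n$.

Let $b=b(k)$ be determined by $(b-1)m<k\le bm$, and put $k_b=\max(0,(b-2)m)$. By \eqref{trunc}, $\Pi_k$ leaves $M_{k_b}^m$ unchanged and annihilates $M_n^m-M_{bm}^m$. Hence
\begin{equation}\label{dec}
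M_k^n-Z_k=\Lambda_k-\Pi_kF_{b(k)},
\end{equation}
where
\[
\Lambda_k=M_k^n-M_{k_b}^m,\qquad F_b=(M_n^n-M_n^m)+(M_{bm}^m-M_{k_b}^m).
\]
Both $|\Lambda_k|$ and $|F_b|$ are at most $\Delta+2\max_{b'}V_{b'}$. Thus
\begin{equation}\label{dom}
\max_k|\Lambda_k|\le G_{N,a},\qquad\Big(\sum_b|F_b|^4\Big)^{1/4}\le G_{N,a}.
\end{equation}
The left side of \eqref{dec} does not depend on $a$, so we shall be free to choose $a$ later.

\smallskip
\emph{Step 2. Exceptional events.} Let $Y=1+(D^*)^2+\E_{-1}(D^*)^2$, in a version that is jointly measurable in $(t,\omega)$. Then $\tilde\E Y<\infty$. Put
\[
\rho_n=\frac1n\sum_{l=1}^nY\circ T^l,\qquad y_b=\rho_m\circ T^{(b-1)m},
\]
\[
\mathcal A_{N,a}=\{\max_by_b>4\rho_n\}\cup\{\Delta>\sqrt m\}.
\]
By Doob's inequality and Parseval's identity,
\[
\tilde\PP(\Delta>\sqrt m)\le m^{-1}\tilde\E|M_n^n-M_n^m|^2=Q\sum_{m<j\le n}\|P_0X_j\|_2^2.
\]
For fixed $a$, each $j$ lies in $(2^{N-a},2^N]$ for at most $a$ values of $N$. Together with Lemma \ref{count}, applied on $\T\times\Omega$, this gives
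\begin{equation}\label{sumA}
\sum_{a\ge1}4^{-a}\sum_{N\ge a}\tilde\PP(\mathcal A_{N,a})\le\sum_{a\ge1}a2^{-a}\big(2(\tilde\E Y)^{1/2}+\|X_0\|_2^2\big)<\infty.
\end{equation}

\emph{Step 3. The size of $G_{N,a}$.} Fix $q<s<s'<2$ and $1/2<\alpha<1/s'$. The maximal ergodic theorem gives $\tilde\PP(\sup_n\rho_n>x)\le\tilde\E Y/x$. Hence
\[
H:=\sup_n\rho_n^\alpha\in\mathbb L^{s'}(\tilde\PP),\qquad H\ge1.
\]
Let $\Gamma_{N,a}$ be the largest of the $Q+1$ variables
\[
\frac{\max_{k\le n}|M_k^m|}{\sqrt n\,\rho_n^\alpha},\qquad\frac{V_b\,\mathbf 1_{\{y_b\le4\rho_n\}}}{\sqrt m\,\rho_n^\alpha}\quad(1\le b\le Q).
\]
We apply Lemma \ref{expo} to each of the underlying martingales. Its variable $U$ is at most $n\rho_n$ for the first martingale and at most $my_b$ for the others. Splitting according to the events $\{2^j\le\rho_n<2^{j+1}\}$, $j\ge0$, we get, for almost all $t$ and all $x\ge1$,
\[
\PP(\Gamma_{N,a}>x|\F_0)\le4(Q+1)\sum_{j\ge0}\exp\big(-x^22^{(2\alpha-1)j}/32\big)\le CQ\e^{-x^2/32}.
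\]
Summing over $a$, we see that $\Gamma_N=1+\max_{0\le a\le N}2^{-a/8}\Gamma_{N,a}$ satisfies
\begin{equation}\label{tail}
\PP(\Gamma_N>x|\F_0)\le C\e^{-cx^2},\qquad x>0,
\end{equation}
with constants independent of $N$ and $t$.

Outside $\mathcal A_{N,a}$ we have $\Delta\le\sqrt m$ and $V_b\le\sqrt m\,Q^{1/8}\Gamma_NH$. Everywhere, $\Delta$ and $V_b$ are at most $2\sqrt n\,Q^{1/8}\Gamma_NH$. Consequently, for $1\le a\le N$,
\begin{equation}\label{Gbound}
G_{N,a}\le6\sqrt n\,\Gamma_NH\big(2^{-a/8}+2^a\mathbf 1_{\mathcal A_{N,a}}\big).
\end{equation}

\emph{Step 4. Oscillation in the frequency.} We prove the two assertions together. For the first, take $\mu=\PP^\omega$ and $c_N=1$. For the second, take $\mu$ to be the Dirac mass at $\omega$ and $c_N=\sqrt{\log(N+2)}$. Define functions of $t$ by
\[
g_N=\frac{\mu(h_N^q)^{1/q}}{c_N\sqrt n},\qquad\gamma_N=\sum_{a=1}^N4^{-a}\mu(\mathcal A_{N,a}),\qquad\Phi=\sup_N\mu\big((\Gamma_NH/c_N)^s\big).
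\]
By Fubini's theorem it suffices to show that, for almost every $\omega$, $g_N\to0$ almost everywhere on $\T$.

We claim that, for almost every $\omega$,
\begin{equation}\label{goodomega}
\sum_N\int\gamma_N\,d\lambda<\infty\qquad\text{and}\qquad\int\Phi\,d\lambda<\infty.
\end{equation}
The first statement follows from \eqref{sumA}. If $\mu=\PP^\omega$, then \eqref{tail} and H\"older's inequality give $\Phi\le C\E_0H^{s'}$, which is $\tilde\PP$-integrable. If $\mu$ is the Dirac mass, then \eqref{tail} and a union bound show that $\sup_N\Gamma_N/c_N$ has all moments under $\tilde\PP$. Hence $\tilde\E\Phi<\infty$, again by H\"older's inequality. This proves the claim.

Fix $\omega$ satisfying \eqref{goodomega} and put $\delta=1/q-1/s\in(0,1/2)$. By \eqref{dec}, \eqref{dom} and Lemma \ref{osc},
\[
g_N^\#\le\frac{C}{c_N\sqrt n}\big(\HL\mu(G_{N,a}^q)\big)^{1/q}\qquad\text{for every }1\le a\le N.
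\]
We insert \eqref{Gbound} and apply H\"older's inequality with respect to $\mu$ and the average over an arc. Since $\mu(\mathcal A_{N,a})\le4^a\gamma_N$, we obtain
\[
g_N^\#\le C(\HL\Phi)^{1/s}\big(2^{-a/8}+4^a(\HL\gamma_N)^\delta\big).
\]
This holds for all $a$ at once, so $a$ may depend on $t$. With $x=(\HL\gamma_N(t))^\delta\le1$, choose $a=\min(N,\lceil\frac14\log_2(2/x)\rceil)$. Then $2^{-a/8}\le2^{-N/8}+x^{1/32}$ and $4^ax\le6x^{1/2}$. Taking $p=64/\delta$, we arrive at
\[
(g_N^\#)^p\le C(\HL\Phi)^{p/s}\big(2^{-N}+(\HL\gamma_N)^2\big).
\]
Now $\HL\Phi$ is finite almost everywhere. Also, because $0\le\gamma_N\le1$,
\[
\sum_N\int(\HL\gamma_N)^2d\lambda\le C\sum_N\int\gamma_N\,d\lambda<\infty.
\]
Hence $\sum_N(g_N^\#)^p<\infty$ almost everywhere. By Lemma \ref{local}(b), $g_N\to0$ almost everywhere.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{approx}]
By monotonicity of the maxima it suffices to consider $n=2^N$. It remains to replace $M^n$ by $M$ in Lemma \ref{key}. For almost every $t$, the variables $R_l=\sup_{m\ge l}|D(t)-D^m(t)|$ tend to $0$ in $\mathbb L^2(\PP)$, by dominated convergence. Fix such a $t$.

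Doob's inequality and \eqref{hopf} give, for every $l$,
\[
\limsup_n\frac1n\E_0\max_{k\le n}|M_k-M_k^n|^2\le4\E R_l^2\qquad\PP\text{-a.s.}
\]
Letting $l\to\infty$ proves \eqref{ap1}.

Given $\varepsilon>0$, choose $l$ with $2\E R_l^2<\varepsilon^2/8$. By Birkhoff's theorem, almost surely the event
\[
\Omega_n=\Big\{\sum_{k=1}^n(R_l^2+\E_{-1}R_l^2)\circ T^k\le\varepsilon^2n/8\Big\}
\]
occurs for all large $n$. For large $n$, Lemma \ref{expo} gives
\[
\PP\Big(\Omega_n\cap\Big\{\max_{k\le n}|M_k-M_k^n|>\varepsilon\sqrt{n\log\log n}\Big\}\Big)\le4(\log n)^{-2}.
\]
This is summable over $n=2^N$, and \eqref{ap2} follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the known martingale case. Suppose that $d\in\mathbb L^2(\F_0)$ is complex valued, that $\E_{-1}d=0$, and that $\e^{2\ii t}$ is not an eigenvalue of $T$. Then $\sum_{k=1}^n\e^{\ii kt}d\circ T^k$ satisfies (a) and (b), with $\|d\|_2$ in place of $\sigma_t$. For (a) see \cite[Sections 5.1 and 6]{B18}, and for (b) see \cite[Proposition 8]{CMP}.

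Since $T$ has only countably many eigenvalues, this applies to $M_n(t)$ for almost all $t$. Relation \eqref{ap1} transfers (a) to $Z_n(t)$, and \eqref{ap2} transfers (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
The equivalence of (a) and (b) is \cite[Theorem 2]{BP}, and (c) clearly implies (a). Under (b), we have $\max_{k\le n}|\E_0S_k(t)|=o(\sqrt n)$ $\PP$-a.s., hence $\PP^\omega$-a.s.\ for almost all $\omega$. So (c) follows from Theorem \ref{main}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{lil}]
As in the proof of \cite[Corollary 4]{BP}, write
\[
(1-\e^{\ii t})\E_0S_n(t)=\e^{\ii t}\E_0X_1-\e^{\ii(n+1)t}\E_0X_n+\sum_{k=1}^{n-1}\e^{\ii(k+1)t}\E_0(X_{k+1}-X_k).
\]
By \eqref{hopf}, $|\E_0X_n|^2\le\E_0X_n^2=o(n)$ almost surely. By \eqref{lilcond}, Carleson's theorem and Kronecker's lemma, the last sum is $o(\sqrt{n\log\log n})$ $\tilde\PP$-a.s. Now apply Theorem \ref{main}(b).
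\end{proof}

\begin{proof}[Proof of Theorem \ref{annealed}(a)]
Integrating over $\omega$ in Theorem \ref{main}(a) gives the invariance principle for $Z_n(t)$ under $\PP$. It therefore suffices to prove that, for almost all $t$,
\begin{equation}\label{negl}
\big\|\max_{k\le n}|\E_0S_k(t)|\big\|_{3/2}=o(\sqrt n),\qquad n=2^N.
\end{equation}
Let $m_r=2^{2^{2^r}}$ for $r\ge1$. The stationary sequence $(\E_{j-m_r}X_j)_j$ is regular, so it has a spectral density $f_r$ with respect to $\lambda$. We have $\int f_r\,d\lambda=\sum_{k\ge m_r}\|P_0X_k\|_2^2$. Thus \eqref{loglog} gives
\begin{equation}\label{fr}
\sum_r4^r\int f_r\,d\lambda<\infty.
\end{equation}

Let $m_{r+1}<n\le m_{r+2}$ and $m=m_r$, so that $m\le n^{1/4}$. The first $m$ summands contribute at most $m\|X_0\|_2=o(\sqrt n)$ to \eqref{negl}. For the others put
\[
F(t)=\sum_{m<j\le n}\e^{\ii jt}\E_0X_j,\qquad g_N=n^{-1/2}\big\|\max_{k\le n}|\Pi_kF|\big\|_{\mathbb L^{3/2}(\PP)}.
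\]
Fej\'er means are dominated by the maximal function, so
\[
\E|F(t)|^2\le\E\Big|\sum_{m<j\le n}\e^{\ii jt}\E_{j-m}X_j\Big|^2\le Cn\,\HL f_r(t).
\]
We apply Lemma \ref{osc} with $\mu=\PP$, $Q=1$, $\Lambda_k=0$ and $q=3/2$. Using the Coifman--Rochberg inequality $\HL((\HL f)^{3/4})\le C(\HL f)^{3/4}$ from \cite{CR}, we get $g_N^\#\le C(\HL f_r)^{1/2}$.

Fix $\varepsilon>0$ and let $A_r=\{\HL f_r\le\varepsilon^24^{-r}\}$. By \eqref{fr} and the weak type $(1,1)$ of $\HL$, we have $\sum_r\lambda(\T\setminus A_r)<\infty$. Let $A_r'$ be the set given by Lemma \ref{local}(a). Then also $\sum_r\lambda(\T\setminus A_r')<\infty$, and
\[
\lambda\big(A_r'\cap\{g_N>K\varepsilon\}\big)\le C\exp(-cK2^r).
\]
At most $2^{2^{r+2}}$ values of $N$ correspond to a given $r$. So these bounds are summable over $N$ if $K$ is a large enough absolute constant. By the Borel--Cantelli lemma, $\limsup_Ng_N\le K\varepsilon$ almost everywhere. This proves \eqref{negl}.
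\end{proof}

\begin{proof}[Proof of Theorem \ref{annealed}(b)]
For large $L$, let $(x_k)$, $N_L$, $\Theta_L$ and $n_L(t)$ be as in Lemma \ref{chirp}, and put $\ell_L=L^2N_L$. For each $L$ take a separate family of independent variables $\eta_k,\xi_k,\xi_k'$, $k\in\mathbb Z$, the families being independent. Here $\eta_k$ is Bernoulli with parameter $1/(LN_L)$, and $\xi_k,\xi_k'$ are uniform on $[-1,1]$. Let $\zeta_k$ collect all the variables with time index $k$.

Let $\tau_k=\max\{j\le k:\eta_j=1\}$ and
\[
X_k^{(L)}=\big(\xi_{\tau_k}\operatorname{Re}x_{k-\tau_k}+\xi_{\tau_k}'\operatorname{Im}x_{k-\tau_k}\big)\mathbf 1_{\{k-\tau_k<\ell_L\}}.
\]
This variable is centered and bounded by $2$. It depends only on the $L$th family at times in $(k-\ell_L,k]$, so $P_0X_k^{(L)}=0$ for $k\ge\ell_L$.

Since $\log\log\ell_L=O(L)$, we have $\bar w_L:=1+\max_{k<\ell_L}w_k=o(L^2)$. Choose $L_1<L_2<\cdots$ with $\bar w_{L_j}\le2^{-j}L_j^2$, and set
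\[
X_k=\sum_j\varepsilon_jX_k^{(L_j)},\qquad\varepsilon_j=j/L_j\le j2^{-j/2}.
\]
The sequence $(X_k)$ is bounded. By the independence of the families,
\[
\sum_kw_k\|P_0X_k\|_2^2\le4\sum_j\varepsilon_j^2\bar w_{L_j}<\infty.
\]

Almost every $t$ belongs to $\Theta_L$ for all large $L$. Fix such a $t$, and let $L=L_j$ and $n=n_L(t)$. In the $L$th family consider the event $\{\tau_n=\tau_0,\ n-\tau_0<\ell_L\}$. Its probability is $1-O(1/L)$. On this event, Lemma \ref{chirp} provides $0\le k_1<k_2\le n$, determined by $\tau_0$, such that
\[
S_{k_2}(t)-S_{k_1}(t)=\varepsilon_j(\xi_{\tau_0}y+\xi_{\tau_0}'y')+z,\qquad|y+\ii y'|\ge cL\sqrt n.
\]
Here $y,y'$ are complex numbers determined by $\tau_0$, and $z$ does not involve $\xi_{\tau_0}$ or $\xi_{\tau_0}'$. One of $|y|,|y'|$ is at least $cL\sqrt n/2$. Conditioning on everything except the corresponding uniform variable, we find, for every $K>0$,
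\begin{equation}\label{anti}
\PP\Big(\max_{k\le n}|S_k(t)|\le K\sqrt n\Big)\le\frac CL+\frac{CK}{\varepsilon_jL}.
\end{equation}
Since $\varepsilon_jL_j=j\to\infty$, the theorem follows.
\end{proof}

\begin{remark}\label{nolil}
Take instead $L_j=2^j$ and $\varepsilon_j=L_j^{-1/4}$, for large $j$, and apply \eqref{anti} with $K=L^{5/8}$. Since $\log\log n_L(t)=O(L)$, we obtain a bounded regular sequence such that, for almost all $t$, $\limsup_n|S_n(t)|/\sqrt{n\log\log n}=\infty$ almost surely.
\end{remark}

\section{Technical results}

We begin with a vector-valued form of the sharp function estimate of \cite{RRT}. It rests on the vector-valued Carleson--Hunt theorem of Rubio de Francia \cite{RdF}, which says that the maximal partial sum operator is bounded on $\mathbb L^q(\T;\ell^r)$ for $1<q,r<\infty$. The Riesz projection is also bounded on these spaces. Therefore
\begin{equation}\label{rdf}
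\int\max_b(\Pi^*F_b)^q\,d\lambda\le C_q\int\Big(\sum_b|F_b|^4\Big)^{q/4}d\lambda.
\end{equation}

\begin{lemma}\label{osc}
Let $1<q<2$. On a probability space with measure $\mu$, let $F_1,\dots,F_Q$ and $\Lambda_1,\dots,\Lambda_n$ be random trigonometric polynomials. Let $G$ be a jointly measurable random function such that $\mu(G^q)\in\mathbb L^1(\lambda)$ and
\[
\max_k|\Lambda_k|\le G,\qquad\Big(\sum_b|F_b|^4\Big)^{1/4}\le G.
\]
Given indices $b(k)\in\{1,\dots,Q\}$, put $h=\max_k|\Lambda_k-\Pi_kF_{b(k)}|$ and $g=\mu(h^q)^{1/q}$. Then
\[
g^\#\le C_q\big(\HL\mu(G^q)\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
By \eqref{rdf}, $(g_\T)^q\le C\int\mu(G^q)\,d\lambda\le C\inf_\T\HL\mu(G^q)$.

Fix an arc $I$, and let $I_u$ be the concentric arc of length $\min(2^u|I|,2\pi)$. Split $F_b=F_b'+F_b''$, where $F_b'=F_b\mathbf 1_{I_1}$, and put $h''=\max_k|\Pi_kF_{b(k)}''|$. Then $|h-h''|\le G+\max_b\Pi^*F_b'$. So \eqref{rdf} gives
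\[
(|h-h''|^q)_I\le C(G^q)_{I_1}.
\]
For $t\in I$, summing a geometric series and using the Riemann--Lebesgue lemma, we get
\[
\e^{-\ii kt}\Pi_kF_b''(t)=\int_{\T\setminus I_1}\frac{\e^{-\ii k\theta}F_b(\theta)}{1-\e^{-\ii(t-\theta)}}\,\lambda(d\theta).
\]
If $\theta\in I_{u+1}\setminus I_u$, the kernel $(1-\e^{-\ii(t-\theta)})^{-1}$ varies by at most $C4^{-u}/|I|$ as $t$ ranges over $I$. Hence $|h''(t)-h''(t')|\le C\sum_{u\ge1}2^{-u}G_{I_u}$ for $t,t'\in I$. By Jensen's inequality,
\[
\frac1{\lambda(I)^2}\int_I\int_I|h(t)-h(t')|^q\,\lambda(dt)\lambda(dt')\le C\sum_{u\ge1}2^{-u}(G^q)_{I_u}.
\]
Integrate with respect to $\mu$. The right side becomes at most $C\inf_I\HL\mu(G^q)$. On the left, $|g(t)-g(t')|^q\le\mu(|h(t)-h(t')|^q)$ by Minkowski's inequality. The lemma follows.
\end{proof}

The dyadic Fefferman--Stein and John--Nirenberg inequalities (see \cite{Gr}) state that, for $g\in\mathbb L^1(\lambda)$ and $1<p<\infty$,
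\[
\|g\|_p\le C_p\|g^\#\|_p,\qquad\lambda(|g|>x)\le C\exp(-cx/\|g^\#\|_\infty).
\]
We localize them by a Calder\'on--Zygmund stopping argument. Related exponential estimates appear in \cite{OPR}.

\begin{lemma}\label{local}
Let $1<p<\infty$.

(a) For every measurable $A\subseteq\T$ there is a set $A'$ such that $\lambda(\T\setminus A')\le2\lambda(\T\setminus A)$ and, for all $g\in\mathbb L^1(\lambda)$ and $x>0$,
\[
\|g\mathbf 1_{A'}\|_p\le C_p\|g^\#\mathbf 1_A\|_p,\qquad\lambda(A'\cap\{|g|>x\})\le C\exp(-cx/\|g^\#\mathbf 1_A\|_\infty).
\]

(b) If $g_N\in\mathbb L^1(\lambda)$ and $\sum_N(g_N^\#)^p<\infty$ almost everywhere, then $\sum_N|g_N|^p<\infty$ almost everywhere.
\end{lemma}

\begin{proof}
(a) If $\lambda(A)<1/2$, take $A'=\emptyset$. Otherwise, let $\mathcal J$ be the family of maximal dyadic arcs $J$ with $\lambda(J\setminus A)>\lambda(J)/2$. Let $A'$ be the complement of their union. The bound on $\lambda(\T\setminus A')$ is immediate.

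Define $\bar g=g$ on $A'$ and $\bar g=g_J$ on each $J\in\mathcal J$. If a dyadic arc $I$ is contained in a member of $\mathcal J$, then $\bar g$ is constant on $I$. If it is not, then $\lambda(I\cap A)\ge\lambda(I)/2$, and every member of $\mathcal J$ which meets $I$ is contained in $I$. In that case $\bar g_I=g_I$ and
\[
(|\bar g-\bar g_I|)_I\le(|g-g_I|)_I\le\inf_Ig^\#\le2(g^\#\mathbf 1_A)_I.
\]
Likewise, $|\bar g_\T|=|g_\T|\le2(g^\#\mathbf 1_A)_\T$. Thus $\bar g^\#\le4\HL(g^\#\mathbf 1_A)$. Apply the two classical inequalities to $\bar g$, and use the boundedness of $\HL$ on $\mathbb L^p$ and $\mathbb L^\infty$.

(b) Apply (a) with $A=\{\sum_N(g_N^\#)^p\le K\}$. This gives $\int_{A'}\sum_N|g_N|^p\,d\lambda\le C_p^pK$, and $\lambda(A')\to1$ as $K\to\infty$.
\end{proof}

The next lemma is an elementary relative of the jump and upcrossing inequalities for ergodic averages; compare \cite{JKRW}.

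\begin{lemma}\label{count}
Let $T$ preserve a probability $\PP$, let $Y\ge1$ be integrable, and put $\rho_n=n^{-1}\sum_{l=1}^nY\circ T^l$. For $a\ge1$ and $Q=2^a$,
\[
\sum_{N\ge a}\PP\Big(\max_{1\le b\le Q}\rho_{2^{N-a}}\circ T^{(b-1)2^{N-a}}>4\rho_{2^N}\Big)\le2aQ(\E Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
Denote the $Q$ block averages by $y_b$. Their mean is $\bar y=\rho_{2^N}\ge1$, and
\[
\sqrt{\bar y}-\frac1Q\sum_b\sqrt{y_b}=\frac1{2Q\sqrt{\bar y}}\sum_b\big(\sqrt{y_b}-\sqrt{\bar y}\big)^2.
\]
The right side is nonnegative, and it is at least $1/(2Q)$ if some $y_b$ exceeds $4\bar y$. So the $N$th probability is at most $2Q(u_N-u_{N-a})$, where $u_N=\E\sqrt{\rho_{2^N}}$. Since $0\le u_N\le(\E Y)^{1/2}$, the sum of the differences $u_N-u_{N-a}$ telescopes to at most $a(\E Y)^{1/2}$.
\end{proof}

The following inequality is due, in the real case, to Bercu and Touati \cite{BT}. We include the proof because we need it in conditional and maximal form.

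\begin{lemma}\label{expo}
Let $(d_l)_{1\le l\le n}$ be complex square integrable martingale differences with respect to $(\F_l)$, and let $U=\sum_{l=1}^n(|d_l|^2+\E_{l-1}|d_l|^2)$. For $x,y>0$,
\[
\PP\Big(\max_{k\le n}\Big|\sum_{l\le k}d_l\Big|\ge x,\ U\le y\,\Big|\,\F_0\Big)\le4\e^{-x^2/(4y)}.
\]
\end{lemma}

\begin{proof}
For real $v$ we have $\e^{v-v^2/2}\le1+v+v^2/2$. So, for real differences and $\beta>0$,
\[
\exp\sum_{l\le k}\Big(\beta d_l-\frac{\beta^2}2(d_l^2+\E_{l-1}d_l^2)\Big)
\]
is a positive supermartingale starting from $1$. Its maximal inequality, with $\beta=x/y$, gives the one-sided bound $\e^{-x^2/(2y)}$. Apply this to $\pm\operatorname{Re}d_l$ and $\pm\operatorname{Im}d_l$ at level $x/\sqrt2$.
\end{proof}

The last lemma supplies the blocks for the counterexample. It uses quadratic phases, as in Littlewood's nearly flat polynomials \cite{Li}, and the logarithmic growth of a conjugate Fourier series near a jump.

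\begin{lemma}\label{chirp}
For every large integer $L$, put $N_L=2^{8^L}$. There are complex numbers $(x_k)_{k\ge0}$ of modulus one, and a set $\Theta_L\subseteq\T$ with $\lambda(\T\setminus\Theta_L)\le C2^{-2L/3}$, with the following property. For each $t\in\Theta_L$ there is an integer $n=n_L(t)\in[2^L,N_L]$ such that any $n$ consecutive nonnegative integers contain an interval $A$ with
\[
\Big|\sum_{k\in A}x_k\e^{\ii kt}\Big|\ge cL\sqrt n.
\]
\end{lemma}

\begin{proof}
Put $K=2^{8L}$, $Q=K^2$ and $R=Q^2$. Write $\langle v\rangle$ for the distance from $v$ to $\mathbb Z$.

\smallskip
\emph{One scale.} Let $\chi$ be the $1$-periodic function equal to $1$ on $[0,1/2)$ and to $-1$ on $[1/2,1)$. Its Fourier sum
\[
\chi_K(v)=\sum_{|k|\le K,\ k\text{ odd}}\frac2{\pi\ii k}\e^{2\pi\ii kv}
\]
satisfies $|\chi(v)-\chi_K(v)|\le C\min(1,(K\langle2v\rangle)^{-1})$. Define
\[
x_a=\e^{\pi\ii a^2/R}\chi(a/Q)\quad(0\le a<R),\qquad\phi(\theta)=\frac1Q\sum_{a=0}^{R-1}x_a\e^{\ii a\theta}.
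\]
Let $\phi_0$ be defined in the same way with $\chi_K$ in place of $\chi$. Parseval's identity gives $\|\phi-\phi_0\|_2^2\le C/K$.

Write $\theta=-2\pi v/Q$ modulo $2\pi$, with $0\le v<Q$, and suppose that $2K\le v\le Q-2K$. We use van der Corput's lemma \cite[Lemma 8.8]{IK}: if $\psi''\ne0$ and $|\psi'|\le1-\eta$ on an interval, then the sum of $\e^{2\pi\ii\psi}$ over the integers of that interval differs from its integral by $O(1/\eta)$. We apply it to $\psi(a)=(a/Q-v+k)^2/2$, with $\eta=1/K$. Completing the square, and using $\e^{-\pi\ii k^2}=-1$ for odd $k$, we find that for $0<y\le Q$ the part of $\phi_0(\theta)$ with $a<yQ$ equals
\[
-\e^{-\pi\ii v^2}\sum_{|k|\le K,\ k\text{ odd}}\frac{2\e^{2\pi\ii kv}}{\pi\ii k}\Big(\int_{k-v}^{k-v+y}\e^{\pi\ii z^2}dz+O(1/K)\Big).
\]
For $y=Q$ the integral is $\e^{\pi\ii/4}+O(1/K)$. For $y=v$ it is $\e^{\pi\ii/4}\mathbf 1_{\{k>0\}}+O(1/|k|)$. Hence
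\[
|\phi_0(\theta)|=|\chi_K(v)|+O\Big(\frac{\log K}K\Big),\qquad\Pi^*\phi_0(\theta)\ge\frac2\pi\sum_{0<k\le K,\ k\text{ odd}}\frac{\cos2\pi kv}k-C.
\]
If $\langle v\rangle\le2^{-L}$, the last expression is at least $cL$. Indeed, the terms with $k\le2^L/6$ are at least $1/(2k)$, the further terms with $k\le1/(4\langle v\rangle)$ are nonnegative, and the rest sum to $O(1)$ by Abel summation.

Let $E$ be the set of $\theta$ for which $v\notin[2K,Q-2K]$, or $\langle2v\rangle<K^{-1/2}$, or $\Pi^*(\phi-\phi_0)(\theta)>K^{-1/3}$. By the Carleson--Hunt inequality, $\lambda(E)\le CK^{-1/3}$. For $\theta\notin E$ we have shown that
\begin{equation}\label{flat}
|\phi(\theta)|\ge1-CK^{-1/3},\qquad\text{and}\qquad\Pi^*\phi(\theta)\ge cL\ \text{ if }\ \langle Q\theta/2\pi\rangle\le2^{-L}.
\end{equation}

\emph{Many scales.} Let $J=4^L=K^{1/4}$. Let $\Theta_L$ be the set of $t$ satisfying two conditions:
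\begin{itemize}
\item $R^jt\notin E$ modulo $2\pi$, for all $0\le j<J$;
\item the fractional part of $QR^jt/2\pi$ is less than $2^{-L}$, for some $0\le j<J$.
\end{itemize}
The $J$ events in the second condition involve disjoint sets of binary digits of $t/2\pi$, so they are independent. Therefore
\[
\lambda(\T\setminus\Theta_L)\le CJK^{-1/3}+(1-2^{-L})^J\le C2^{-2L/3}.
\]
For $k=\sum_la_lR^l$ written in base $R$, put $x_k=\prod_lx_{a_l}$. This is consistent with the earlier definition because $x_0=1$.

Let $t\in\Theta_L$, and let $j$ be as in the second condition. For $b\ge0$ and $0\le a<R$, the sum of $x_k\e^{\ii kt}$ over the first $(a+1)R^j$ integers of the block $[bR^{j+1},(b+1)R^{j+1})$ has modulus
\[
R^{(j+1)/2}\,|\Pi_a\phi(R^jt)|\prod_{l<j}|\phi(R^lt)|.
\]
By \eqref{flat}, the product is at least $(1-CK^{-1/3})^J\ge1/2$, and $|\Pi_a\phi(R^jt)|\ge cL$ for some $a$. Any $n=2R^{j+1}$ consecutive nonnegative integers contain such a block. Finally, $2^L\le n\le2R^J\le N_L$ for large $L$.
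\end{proof}

\end{document}
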